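# Naive inference with an approximate likelihood: necessary and sufficient conditions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogden (2017) gave sufficient conditions for inference with an approximate likelihood to agree to first order with exact inference. They bound the errors in the score and the Hessian, and they assume a fixed dimension and a single rate of information. We replace them by characterizations. For a concave log-likelihood in any dimension, we determine the worst-case errors of posteriors and of likelihood ratio statistics up to universal constants. For locally concave models we give a necessary and sufficient asymptotic condition, and Ogden's Hessian condition turns out to be unnecessary for her theorems. As an application, consider logistic random-intercept models with $n$ clusters of size $m$ and any number of covariates. There, $k$-point adaptive quadrature agrees with exact inference if $n=o(m^{2\lceil k/3\rceil+1})$, and this rate is sharp for every $k$.

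## 1. Previous results and what is new

Let $\ell$ be a log-likelihood and $\tilde\ell=\ell+\epsilon$ an approximation, with maximizers $\hat\theta$ and $\tilde\theta$. For a nonempty set $H$ of parameters put
$$\Lambda(H)=2\big(\sup\ell-\sup_H\ell\big),\qquad \Lambda(\theta)=\Lambda(\{\theta\}).$$
For a prior $\pi$, let $\Pi\propto e^\ell\pi$. Define $\tilde\Lambda$ and $\tilde\Pi$ from $\tilde\ell$ in the same way.

**General conditions.** Douc, Moulines and Rydén (2004) used the condition $\sup|\epsilon_n|=o_p(1)$. Ogden (2017) considered a fixed dimension, information of order $r_n$, and a fixed ball $B_t$ around the true value $\theta_0$. Her conditions are
$$\text{(G) }\sup_\Theta\|\nabla\epsilon_n\|=o_p(r_n),\quad \text{(L) }\sup_{B_t}\|\nabla\epsilon_n\|=o_p(r_n^{1/2}),\quad \text{(H) }\sup_{B_t}\|\nabla^2\epsilon_n\|=o_p(r_n).$$
From (G) and (L) she obtains $\tilde\theta_n-\hat\theta_n=o_p(r_n^{-1/2})$. Adding (H), she obtains $\tilde\Lambda_n-\Lambda_n=o_p(1)$ under the null and $d_{TV}(\tilde\Pi_n,\Pi_n)=o_p(1)$.

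For estimators, Griebel et al. (2019) give similar conditions, and Huch and Keane (2026) use a derivative-free one. These are also sufficient conditions in fixed dimension.

**Posterior bounds.** Sprungk (2020) bounds the posterior error by norms of $\epsilon$, with constants that deteriorate as the posterior concentrates. Huggins et al. (2018) use the score error and strong log-concavity. Gopi, Lee and Liu (2022) give the optimal bound in terms of the Lipschitz constant of $\epsilon$ when both distributions are strongly log-concave. These upper bounds do not identify which errors are harmless.

**Mixed models.** The per-cluster error of $k$-point adaptive quadrature has order $m^{-\lceil k/3\rceil}$ (Jin and Andersson, 2020; Stringer and Bilodeau, 2022). The case $k=1$ is the Laplace approximation. Upper bounds for the estimator in fixed dimension appear in Vonesh (1996), Bianconcini (2014), and the later version, with Tang, of Stringer and Bilodeau's paper.

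For the Laplace approximation without covariates, Ogden (2017) derived the condition $n=o(m^4)$. With covariates, Ogden (2021, §3.6) suggests $n=o(m)$ and leaves a weaker condition open. Her earlier theorem does not apply there, because the parameters have different information rates.

**New results.**

1. Theorem 1, the main result, gives matching upper and lower bounds with universal constants. It needs no derivatives, information matrix, asymptotic normality or bound on the dimension.
2. Theorem 2 gives a necessary and sufficient condition when the model is only locally concave. Corollary 3 obtains Ogden's three conclusions without (H) and with (G) and (L) weakened.
3. Theorem 4 gives the best constants under a score condition. Its posterior part adapts the argument of Gopi, Lee and Liu.
4. Theorem 5 settles Ogden's question for the Laplace approximation in logistic random-intercept models, where the threshold is $n=o(m^3)$. It also treats every $k$ and a growing number of covariates.

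To my knowledge, the two-sided characterization and the sharp dimension-free threshold are new.

## 2. Results

### 2.1 The characterization

Let the parameter set $K\subset\mathbb R^p$ be compact and convex. Let $\ell$ be continuous and concave on $K$, and let $\epsilon$ be bounded and Borel. The approximation $\tilde\ell$ need not be concave or continuous.

Call a segment $S=[x,y]\subset K$ **short** if $\ell$ exceeds its chord by at most 1 on $S$. The chord is the affine function that agrees with $\ell$ at $x$ and $y$. By concavity, subsegments of short segments are short.

For a quadratic $\ell$, short means at most $\sqrt8$ standard errors long. In a natural exponential family, it means that the Chernoff information between the two endpoint distributions is at most 1.

Write $\langle f\rangle_S$ for the average of $f$ over $S$, and call $\langle|f-\langle f\rangle_S|\rangle_S$ its *mean oscillation* on $S$. Define
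$$\omega(\epsilon)=\sup_{[x,y]\text{ short}}|\epsilon(x)-\epsilon(y)|,\qquad \kappa(\epsilon)=\sup_{S\text{ short}}\big\langle|\epsilon-\langle\epsilon\rangle_S|\big\rangle_S.$$
Both are seminorms, and $\kappa\le\omega$.

A *log-concave prior* is a probability measure on $K$ with a log-concave density on some affine subspace. A *penalty* is an upper semicontinuous concave function $\phi:K\to[-\infty,\infty)$ that is not identically $-\infty$. Penalties include $\phi=0$ and closed convex constraints. Let $\Lambda_\phi$ and $\tilde\Lambda_\phi$ be the statistics computed from $\ell+\phi$ and $\tilde\ell+\phi$.

**Theorem 1.** There are universal constants $c,C>0$ such that the following hold for all $p,K,\ell,\epsilon$ as above.

(a) *Posteriors.*
$$c\min(\kappa,1)\le\sup_{\pi\text{ log-concave}}d_{TV}(\tilde\Pi,\Pi)\le C\kappa.$$

(b) *Tests and estimators.* Let
$$T=\sup_{\phi,H:\ \Lambda_\phi(H)<\infty}\frac{|\tilde\Lambda_\phi(H)-\Lambda_\phi(H)|}{4+\Lambda_\phi(H)}.$$
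Then $T\ge\omega/6$. If $\omega<1$, then $T\le\omega$, and every maximizer $\tilde\theta$ satisfies $\Lambda(\tilde\theta)\le4\omega/(1-\omega)$.

Thus naive posteriors are uniformly valid exactly when $\kappa\to0$, and naive likelihood ratio tests are uniformly valid exactly when $\omega\to0$.

Only short segments enter, although the bulk of a regular posterior has diameter of order $\sqrt p$ standard errors. The theorem also applies to nonregular concave models, such as the critical Ising model that Ogden excludes.

The two conditions are different. Take $\ell=-\theta^2/2$ on $[-2,2]$ and $\epsilon=\min\{1/a,\ a\log^+(1/|\theta-1|)\}$. Truncations of the logarithm have uniformly bounded mean oscillation, so $\kappa=O(a)$. As $a\to0$ the posteriors agree, but $\hat\theta=0$ and $\tilde\theta\to1$.

### 2.2 Locally concave models

Let $\Theta_n\subset\mathbb R^{p_n}$, with $p_n$ arbitrary. Let $\ell_n$ and $\tilde\ell_n$ be real, Borel and bounded above. Random quantities converge in (outer) probability.

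The *margin* of a function $f$ over a set $K$ is $\sup_Kf-\sup_{\Theta_n\setminus K}f$, with $\sup\emptyset=-\infty$. A sequence of possibly random compact convex sets $K_n\subset\Theta_n$ is *admissible* if:

- $\ell_n$ is continuous and concave on $K_n$ with probability tending to one;
- the margin of $\ell_n$ over $K_n$ tends to infinity.

**Theorem 2.** Suppose that an admissible sequence exists. The following are equivalent.

(i) For some admissible sequence $K_n$, the margin of $\tilde\ell_n$ tends to infinity and $\omega(\epsilon_n)$, computed on $K_n$, tends to zero.

(ii) All likelihood ratios agree: $\sup_{H\subset\Theta_n}|e^{-\tilde\Lambda_n(H)/2}-e^{-\Lambda_n(H)/2}|\to0$.

They imply that $\Lambda_n(\tilde\theta_n)\to0$, and that $\tilde\Lambda_n(H_n)-\Lambda_n(H_n)\to0$ whenever $\Lambda_n(H_n)=O_p(1)$.

Moreover, let $K_n$ be as in (i), and let $\Gamma_n$ be the smaller of the two margins. Then $d_{TV}(\tilde\Pi_n,\Pi_n)\to0$ for any proper priors $\pi_n$ such that:

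- on $K_n$, $\pi_n\propto e^{f_n}\pi_n^0$, with $\pi_n^0$ log-concave, $f_n$ bounded and $\kappa(f_n)\to0$;
- $e^{\Gamma_n}\pi_n\{\Lambda_n\le1\}\to\infty$.

For Ogden's setting, let $\Theta\subset\mathbb R^p$ be fixed and convex, let $\theta_0$ be interior, and let $r_n\to\infty$. Write $d(\theta)=\|\theta-\theta_0\|$. We assume the usual regularity of the exact model. Section 4 relates these assumptions to hers.

**(R1)** $\ell_n$ is $C^2$ on a fixed neighbourhood of $\theta_0$, and $\nabla\ell_n(\theta_0)=O_p(r_n^{1/2})$. For some $I\succ0$ and every $t_n\to0$, $\sup_{B_{t_n}}\|r_n^{-1}\nabla^2\ell_n+I\|\to0$.

**(R2)** For each $t>0$ there is $c_t>0$ such that, with probability tending to one, $\ell_n(\theta)-\ell_n(\theta_0)\le-c_tr_nd(\theta)$ whenever $d(\theta)\ge t$.

**Corollary 3.** Assume (R1), (R2) and, for some $t>0$,
$$\text{(G′) }\sup_\Theta\frac{\epsilon_n(\theta)-\epsilon_n(\theta_0)}{1+d(\theta)}=o_p(r_n),\qquad \text{(L′) }\sup_{B_t}\frac{|\epsilon_n(\theta)-\epsilon_n(\theta_0)|}{1+r_nd(\theta)^2}=o_p(1).$$
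Then:

- $\tilde\theta_n-\hat\theta_n=o_p(r_n^{-1/2})$;
- $\tilde\Lambda_n(H)-\Lambda_n(H)\to0$ for every $H$ containing $\theta_0$;
- $d_{TV}(\tilde\Pi_n,\Pi_n)\to0$ for every proper prior whose density is continuous and positive at $\theta_0$.

Condition (G) implies (G′), and (L) implies (L′). The implications are strict. The error $\epsilon_n=r_n^{1/4}\theta+r_n^{-1/4}\sin(r_n^2\theta)$ satisfies (G′) and (L′), but violates (G), (L), (H) and the condition of Douc et al.

### 2.3 Best constants under a score condition

Let $|v|_J^2=v^TJv$ for a matrix $J\succ0$, and let $\Phi$ be the standard normal distribution function.

**Theorem 4.** In the setting of Theorem 1, suppose that $\ell+\frac12|\cdot|_J^2$ is concave and that $|\epsilon(x)-\epsilon(y)|\le\delta|x-y|_J$ on $K$. Then, for every $H$ and every log-concave prior,
$$|\tilde\theta-\hat\theta|_J\le\delta,\qquad \big|\tilde\Lambda(H)^{1/2}-\Lambda(H)^{1/2}\big|\le\delta,\qquad d_{TV}(\tilde\Pi,\Pi)\le2\Phi(\delta/2)-1.$$

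All three bounds are sharp. Take $\ell=-\theta^2/2$, $\epsilon=\delta\theta$, $H=\{0\}$ and the uniform prior on $[-M,M]$, and let $M\to\infty$.

### 2.4 Adaptive quadrature

For $i\le n$ and $j\le m$, let $y_{ij}$ be conditionally independent Bernoulli variables with logits $b_i+\eta_{ij}$. The $b_i\sim N(\lambda_i/\tau,1/\tau)$ are independent, and
$$\eta_{ij}=x_{ij}^T\beta,\qquad\lambda_i=w_i^T\gamma,\qquad\theta=(\beta,\gamma,\tau).$$
The dimensions of $\beta$ and $\gamma$ may grow with $n$ and $m$.

Fix $B\ge1$. Let $\Theta$ be a compact convex set containing the true value, on which $|\eta_{ij}|\le B$, $|\lambda_i|\le B$ and $1/B\le\tau\le B$. With $\bar x_i$ the cluster means, assume
$$\sum_iw_iw_i^T\succ0,\qquad W:=\sum_{i,j}(x_{ij}-\bar x_i)(x_{ij}-\bar x_i)^T\succ0,\qquad m\sum_i\bar x_i\bar x_i^T\preceq BW.\tag{D}$$
The last condition is automatic for covariates centred within clusters.

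Let $\tilde\ell$ be the $k$-point adaptive Gauss–Hermite approximation, defined in Section 6, with $k$ fixed. Put
$$\nu=\lceil k/3\rceil,\qquad\Delta=(n/m^{2\nu+1})^{1/2},\qquad\hat J=-\nabla^2\ell(\hat\theta).$$

**Theorem 5.** Let $m\to\infty$ with $n\le m^B$.

(a) The three quantities
$$|\tilde\theta-\hat\theta|_{\hat J},\qquad\sup_{H\subset\Theta}\big|\tilde\Lambda(H)^{1/2}-\Lambda(H)^{1/2}\big|,\qquad\sup_{\pi\text{ log-concave}}d_{TV}(\tilde\Pi,\Pi)$$
are $O_p(\Delta)$, with constants depending only on $B$ and $k$. If there are no covariates $x_{ij}$, they are $O_p(\Delta/\sqrt m)$.

(b) For every $k$ there is such a model, with three parameters, in which $|\tilde\theta-\hat\theta|_{\hat J}\ge c\Delta$ with probability tending to one as $n,m\to\infty$, for some $c>0$.

## 3. Proof of Theorem 1

We use two classical results.

**John–Nirenberg inequality (1961).** If $f$ has mean oscillation at most $a$ on every subinterval of an interval $S$, then
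$$|\{u\in S:|f(u)-\langle f\rangle_S|>t\}|\le C|S|e^{-ct/a}$$
for all $t>0$, with universal $c,C$.

**Localization lemma (Lovász and Simonovits, 1993).** Let $g_1,g_2$ be integrable lower semicontinuous functions on $\mathbb R^d$ with positive integrals. Then there are $x,y\in\mathbb R^d$ and an affine function $l:[0,1]\to[0,\infty)$ such that
$$\int_0^1g_i(x+u(y-x))\,l(u)^{d-1}\,du>0,\qquad i=1,2.$$

The use of localization to obtain dimension-free distributional inequalities follows Kannan, Lovász and Simonovits (1995) and Nazarov, Sodin and Volberg (2002).

We also use the following observation.

**(S)** If $\phi$ is finite and concave on a segment, then the excess of $\ell$ over its chord is at most the oscillation of $\ell+\phi$ on that segment.

Indeed, adding $\phi$ can only increase the excess, and the excess of any function is at most its oscillation.

**Lemma 6.** There are universal constants $c_0>0$ and $C_0\ge1$ with the following property. Let $q:[0,1]\to[0,\infty)$ be continuous, log-concave and not identically zero. Let $f$ be bounded and Borel. Suppose that $f$ has mean oscillation at most $c_0$ on every interval on which $\log q$ is finite and oscillates by at most $1/2$. Then
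$$\int e^fq\int e^{-f}q\le C_0\Big(\int q\Big)^2.\tag{1}$$

*Proof.* By the John–Nirenberg inequality we can choose $c_0$ so that, on every such interval $S$,
$$\big\langle|e^{\pm(f-\langle f\rangle_S)}-1|\big\rangle_S\le1/20.\tag{2}$$
Normalize $\max q=1$ and put $V=-\log q$. Let $I_0=\{V\le1/4\}$. For $j\ge1$, let $I_j$ be the part of $\{j/4<V\le(j+1)/4\}$ to the right of $I_0$.

Suppose that $I_{j+1}$ is nonempty. Then $V$ rises by $1/4$ within $I_j$ and by at most $1/4$ across $I_{j+1}$. Convexity of $V$ gives $|I_{j+1}|\le|I_j|$.

Apply (2) to $S=I_j\cup I_{j+1}$. With $a=|S|e^{\langle f\rangle_S}$,
$$\int_{I_j}e^f\ge\Big(\frac12-\frac1{20}\Big)a,\qquad\int_{I_{j+1}}e^f\le\Big(\frac12+\frac1{20}\Big)a.$$
By induction,
$$\int_{I_j}e^fq\le\Big(\frac{11}{9}e^{-1/4}\Big)^j\int_{I_0}e^f.$$
The ratio $\frac{11}{9}e^{-1/4}$ is less than 1, and the same argument applies to the left of $I_0$. Summing, and using (2) on $I_0$, gives $\int e^fq\le C|I_0|e^{\langle f\rangle_{I_0}}$.

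Multiply this by the same bound for $-f$, and use $\int q\ge e^{-1/4}|I_0|$. ∎

**Upper bound in (a).** Assume $\kappa>0$. If $\kappa=0$, the argument works with any positive number in its place. Put $t=c_0/\kappa$.

Point masses are trivial, so identify the affine hull of the prior's support with $\mathbb R^d$, $d\ge1$. Let $U$ be the interior of the support. On $U$ the posterior has a continuous density $q=e^{\ell+\phi}$ with $\phi$ concave. Set
$$q_j=q\cdot\min\{1,\ (j\operatorname{dist}(\cdot,U^c)-1)_+\}.$$
These functions are continuous on $\mathbb R^d$, compactly supported in $U$, and increase to $q$. Each is $e^\ell$ times a log-concave function.

Fix a large $j$. Let $f_h(x)$ be the average of $t\epsilon1_U$ over the ball of radius $h$ around $x$. It is continuous. Take $h<1/j$ so small that $\ell$ changes by at most $1/4$ over distance $h$.

Consider a segment in the support of $q_j$ on which $\ell$ exceeds its chord by at most $1/2$. Its translates by vectors of length at most $h$ lie in $U$ and are short. By Fubini's theorem and the triangle inequality, $f_h$ has mean oscillation at most $c_0$ on this segment.

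We claim that (1) holds on $\mathbb R^d$ for $f_h$ and $q_j$. Otherwise there is $a>0$ with
$$\int(e^{f_h}-a)q_j>0,\qquad\int(e^{-f_h}-C_0/a)q_j>0.$$
The localization lemma gives the same two inequalities on a segment, with weight $l^{d-1}q_j$. So (1) fails for this weight. But the logarithm of the weight is $\ell$ plus a concave function. By (S) and the previous paragraph, Lemma 6 applies, which is a contradiction.

Let $h\to0$ and then $j\to\infty$. Lebesgue differentiation and dominated convergence give
$$E_\Pi e^{t\epsilon}\,E_\Pi e^{-t\epsilon}\le C_0.$$
Put $g=\epsilon-E_\Pi\epsilon$. Jensen's inequality gives $E_\Pi e^{\pm tg}\ge1$, so $E_\Pi e^{t|g|}\le2C_0$. Also $E_\Pi e^g\ge1$. For $t\ge1$ it follows that
$$d_{TV}(\tilde\Pi,\Pi)=\frac{E_\Pi|e^g-E_\Pi e^g|}{2E_\Pi e^g}\le E_\Pi|e^g-1|\le\frac{E_\Pi e^{t|g|}-1}{t}\le\frac{2C_0}{c_0}\kappa.$$
For $t<1$ the final bound is trivial.

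**Lower bound in (a).** Assume $\kappa>0$, and choose a short segment $S$ on which $\epsilon$ has mean oscillation at least $\kappa/2$. Let $X,X'$ be independent and uniform on $S$, and put $Y=|\epsilon(X)-\epsilon(X')|$.

Jensen's inequality gives $EY\ge\kappa/2$, and the John–Nirenberg inequality gives $EY^2\le C\kappa^2$. By the Paley–Zygmund inequality, $P(Y\ge\kappa/4)\ge c_1$ for a universal $c_1>0$. Hence, for every constant $a$,
$$P(|\epsilon(X)-a|\ge\kappa/8)\ge c_1/2.$$

Take the prior on $S$ with density proportional to $e^{-\text{chord}}$. Since $S$ is short, the density of $\Pi$ relative to the uniform law is at least $e^{-1}$. With $a=\log E_\Pi e^\epsilon$,
$$d_{TV}(\tilde\Pi,\Pi)=\tfrac12E_\Pi|e^{\epsilon-a}-1|\ge\frac{c_1}{4e}(1-e^{-\kappa/8})\ge c\min(\kappa,1).$$

**Upper bound in (b).** Let $F=\ell+\phi$ attain its maximum at $\theta^*$, and put $D=F(\theta^*)-F$. Suppose $D(\theta)<\infty$. Then $D$ is continuous and nondecreasing along $[\theta^*,\theta]$.

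Cut this segment at the levels $D=1,2,\dots$. There are at most $1+D(\theta)$ pieces, and each is short by (S). Hence
$$|\epsilon(\theta)-\epsilon(\theta^*)|\le\omega(1+D(\theta)).$$
Since $\omega<1$, this implies $0\le\sup(F+\epsilon)-(F+\epsilon)(\theta^*)\le\omega$. As $\Lambda_\phi=2D$, the two bounds give
$$(1-\omega)\Lambda_\phi(\theta)-4\omega\le\tilde\Lambda_\phi(\theta)\le(1+\omega)\Lambda_\phi(\theta)+4\omega.\tag{3}$$
Taking infima over $H$ gives $T\le\omega$. Taking $\phi=0$ and $\theta=\tilde\theta$ gives the bound on $\Lambda(\tilde\theta)$.

**Lower bound in (b).** For a short segment $[x,y]$, let $\phi$ be minus the chord on the segment and $-\infty$ elsewhere. Then $\Lambda_\phi(x)=\Lambda_\phi(y)\le2$. Therefore
$$2|\epsilon(x)-\epsilon(y)|=|\tilde\Lambda_\phi(x)-\tilde\Lambda_\phi(y)|\le12T.\qquad∎$$

## 4. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Assume (i), and work on the event that $\Gamma_n>1$ and $\omega\le1/2$. The cutting argument above shows that $\epsilon_n$ is bounded on $K_n$, so Theorem 1 applies there. By (3), on $K_n$,
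$$|e^{-\tilde\Lambda_n/2}-e^{-\Lambda_n/2}|\le\tfrac12\omega(4+\Lambda_n)e^{1-\Lambda_n/4}\le C\omega.$$
Off $K_n$ both terms are at most $e^{-\Gamma_n}$. Taking suprema over $\theta\in H$ proves (ii).

Assume (ii), and call the supremum there $e_n$. Let $K_n^0$ be admissible, and let $\Gamma_n^0$ be the margin of $\ell_n$ over it. Put
$$u_n=\sqrt{e_n}+2e^{-\Gamma_n^0}+1/n,\qquad K_n=\{e^{-\Lambda_n/2}\ge u_n\}.$$
With probability tending to one, $K_n$ is a nonempty compact convex subset of $K_n^0$.

On $K_n$ we have $|e^{-(\tilde\Lambda_n-\Lambda_n)/2}-1|\le\sqrt{e_n}$, so the oscillation of $\epsilon_n$ tends to zero. Off $K_n$ both likelihood ratios are at most $u_n+e_n$, so both margins diverge. This proves (i).

The assertions about $H_n$ and $\tilde\theta_n$ follow directly from (ii).

For the posteriors, (3) gives $\tilde\Lambda_n\le6$ on $\{\Lambda_n\le1\}$. So each posterior gives $K_n^c$ mass at most
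$$e^{3-\Gamma_n}/\pi_n\{\Lambda_n\le1\}\to0.$$
Now apply Theorem 1(a) on $K_n$ with prior $\pi_n^0$, first with error $f_n$ and then with error $f_n+\epsilon_n$. The two posteriors conditioned on $K_n$ are within $C(2\kappa(f_n)+\omega(\epsilon_n))\to0$ of each other. ∎

**Proof of Corollary 3.** Fix $t>0$. By (R2) and (G′), with probability tending to one,
$$\ell_n-\ell_n(\theta_0)\le-r_n^{1/2}\quad\text{and}\quad\tilde\ell_n-\tilde\ell_n(\theta_0)\le-r_n^{1/2}\qquad\text{off }B_t.$$
By a diagonal argument this remains true for some $t=t_n\to0$ with $t_nr_n^{1/2}\to\infty$.

Put $h=r_n^{1/2}(\theta-\theta_0)$. By (R1), with probability tending to one, $-\nabla^2\ell_n\succeq r_nI/2$ on $B_{t_n}$. Uniformly on this ball,
$$-C\|h\|^2-O_p(1)\le\ell_n(\theta)-\ell_n(\theta_0)\le-c\|h\|^2+O_p(1).$$
By (L′), $\tilde\ell_n$ satisfies bounds of the same form.

Let $K_n=\{\|h\|\le M_n\}\subset B_{t_n}$. By (L′), we can let $M_n\to\infty$ so slowly that $\epsilon_n$ has oscillation $o_p(1)$ on $K_n$. Then Theorem 2(i) holds.

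The first conclusion follows because $\Lambda_n(\theta)\ge cr_n\|\theta-\hat\theta_n\|^2$ on $K_n$. The second follows because $\Lambda_n(H)\le\Lambda_n(\theta_0)=O_p(1)$.

Finally, each posterior gives $K_n^c$ mass
$$O_p\Big(\int_{\|h\|>M_n}e^{-c\|h\|^2}dh+r_n^{p/2}e^{-r_n^{1/2}}\Big)=o_p(1).$$
On $K_n$, the ratio of the two conditional posterior densities tends to 1 uniformly. ∎

**Relation to Ogden's model assumptions.** Her proofs use (R1). She also assumes that $r_n^{-1}\nabla\ell_n\to\bar u$ uniformly, with $\|\bar u\|$ bounded away from zero outside each $B_t$. When $\Theta=\mathbb R^p$, this implies (R2), as follows.

Integration gives $r_n^{-1}(\ell_n-\ell_n(\theta_0))=\bar\ell+o_p(1)\,d$ uniformly, where $\nabla\bar\ell=\bar u$. Markov's inequality for likelihood ratios gives $\bar\ell\le0$.

Choose $0<c<\inf_{d\ge t/2}\|\bar u\|$, and let $d(\theta)\ge t$. The function $\bar\ell(x)-c\|x-\theta\|$ has a maximizer $x$, at which $\|\bar u(x)\|\le c$. So $d(x)<t/2$, and
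$$\bar\ell(\theta)\le-c\|x-\theta\|\le-c\,d(\theta)/2.$$

For general $\Theta$, (R2) and (G′) serve only to confine the maximizers and the posterior mass to $B_{t_n}$. If their consistency is taken as known, as in her proofs, then (R1) and (L′) suffice.

## 5. Proof of Theorem 4

Write $|\cdot|=|\cdot|_J$ and $R=\Lambda^{1/2}$. The function $R^2-|\cdot-\hat\theta|^2$ is convex and nonnegative, and it vanishes at $\hat\theta$. For any $x$ and $\theta$,
$$2(\tilde\ell(x)-\tilde\ell(\theta))\le R(\theta)^2-R(x)^2+2\delta(R(x)+R(\theta))\le(R(\theta)+\delta)^2.$$
Thus $\tilde\Lambda(\theta)^{1/2}\le R(\theta)+\delta$.

For the reverse bound, suppose $R_0=R(\theta)>\delta$, and put $d=|\theta-\hat\theta|\le R_0$. We find a point $x$ with $|x-\theta|\le R_0-\delta$ and $R(x)\le\delta$.

If $d\le R_0-\delta$, take $x=\hat\theta$. Otherwise take $x\in[\hat\theta,\theta]$ at distance $t=d-R_0+\delta$ from $\hat\theta$. Convexity gives
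$$R(x)^2\le t^2+\frac td(R_0^2-d^2)\le(t+R_0-d)^2=\delta^2.$$
In both cases
$$\tilde\Lambda(\theta)\ge2(\tilde\ell(x)-\tilde\ell(\theta))\ge R_0^2-\delta^2-2\delta(R_0-\delta)=(R_0-\delta)^2.$$
Taking infima over $H$ proves the second bound. Taking $H=\{\tilde\theta\}$ gives $R(\tilde\theta)\le\delta$, which proves the first.

The measure $\Pi$ has a log-concave density relative to the standard Gaussian measure for $|\cdot|_J$ on the affine hull of its support. It therefore satisfies the Gaussian isoperimetric inequality (Bakry and Ledoux, 1996): if $\Pi(A)\ge\Phi(z)$, then the $t$-neighbourhood of $A$ has measure at least $\Phi(z+t)$.

Let $q(z)$ be the $\Phi(z)$-quantile of $\epsilon$ under $\Pi$. Isoperimetry gives $q(z+t)\le q(z)+\delta t$ for $t\ge0$. If $\Pi(A)=\Phi(-z)$, rearrangement yields
$$\frac{\tilde\Pi(A)}{\tilde\Pi(A^c)}\le\frac{\int_z^\infty e^{q(u)}d\Phi(u)}{\int_{-\infty}^ze^{q(u)}d\Phi(u)}\le\frac{\int_z^\infty e^{\delta u}d\Phi(u)}{\int_{-\infty}^ze^{\delta u}d\Phi(u)}=\frac{\Phi(\delta-z)}{\Phi(z-\delta)}.$$
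Hence $\tilde\Pi(A)-\Pi(A)\le\Phi(\delta-z)-\Phi(-z)\le2\Phi(\delta/2)-1$. ∎

## 6. Proof of Theorem 5

In Steps 1–5, constants depend only on $B$ and $k$, and $m$ is large. We omit the index $i$ when treating a single cluster.

Let $\psi(x)=\log(1+e^x)$, so that $\psi''(x)=1/(4\cosh^2(x/2))$. For complex $|\zeta|\le1$ we have $|\psi''(x+\zeta)|\le C\psi''(x)$. Cauchy's estimate and the inequality $|\psi'''|\le\psi''$ give
$$|\psi^{(l)}|\le C(l-2)!\,\psi''\quad(l\ge2),\qquad e^{-|u|}\le\frac{\psi''(x+u)}{\psi''(x)}\le e^{|u|}.\tag{4}$$

A cluster has likelihood $\int e^{-g(b)}db$, where
$$g(b)=\sum_j\{\psi(b+\eta_j)-y_j(b+\eta_j)\}+\tfrac12\tau b^2-\lambda b+A(\lambda,\tau)$$
and $A=\lambda^2/(2\tau)+\frac12\log(2\pi/\tau)$. Let $\hat b$ minimize $g$, and put
$$s=g''(\hat b)^{-1/2},\qquad G(z)=g(\hat b+sz)-g(\hat b)-z^2/2.$$
The likelihood equals $\sqrt{2\pi}\,s\,e^{-g(\hat b)}\,\mathsf Ee^{-G}$, where $\mathsf E$ is standard normal expectation. Adaptive quadrature replaces $\mathsf E$ by its $k$-point Gauss rule $\mathsf Q$. So the cluster's error is
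$$\epsilon_i=\log\mathsf Qe^{-G}-\log\mathsf Ee^{-G}.$$
The rule $\mathsf Q$ is exact for odd polynomials and for polynomials of degree below $2k$. Applying it to the square of the monic Hermite polynomial of degree $k$ gives $(\mathsf Q-\mathsf E)z^{2k}=-k!$.

### Step 1. A good event

Let $v_i=\bar y_i(1-\bar y_i)$. Given $b_i$, both $\bar y_i$ and $1-\bar y_i$ have mean at least $ce^{-|b_i|}$. By Chernoff's bound, for a small constant $c_2$, the event
$$\mathcal A_i=\{v_i\ge\max(c_2e^{-|b_i|},\ m^{-1/4})\}$$
fails with probability at most $P(|b_i|>\frac15\log m)+2e^{-cm^{4/5}}=o(m^{-B})$.

We may therefore work on $\bigcap_i\mathcal A_i$. There, for each fixed $a>0$,
$$\sum_iv_i^{-a}\le c_2^{-a}\sum_ie^{a|b_i|}=O_p(n).\tag{5}$$

### Step 2. The mode and its derivative

Let $b^*=\operatorname{logit}\bar y$, so that $\psi''(b^*)=v$ and $|b^*|\le\log(1/v)$. By (4),
$$\pm g'\big(b^*\pm(B+1)\big)\ge mv/e-C\log m>0.$$
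Hence $|\hat b-b^*|\le B+1$. It follows, uniformly on $\Theta$, that
$$|\hat b|\le C\log(1/v),\qquad\psi_j'':=\psi''(\hat b+\eta_j)\asymp v,\qquad s^{-2}\asymp mv\ge m^{3/4}.$$

Dots denote derivatives along an arbitrary straight line in parameter space. Write $\dot\eta_j=\alpha+\xi_j$ with $\sum_j\xi_j=0$. Put
$$\chi^2=\dot\lambda^2+\dot\tau^2,\qquad\rho=\frac1m\sum_j|\xi_j|+\frac{\chi+|\alpha|}{mv^2}.$$
Differentiating $g'(\hat b)=0$ gives
$$s^{-2}(\dot{\hat b}+\alpha)=\dot\lambda-\dot\tau\hat b+\tau\alpha-\sum_j\psi_j''\xi_j.$$
This gives the first bound below. The second follows by differentiating $s^{-2}=\sum_j\psi_j''+\tau$:
$$s^2\sum_j\psi_j''\,|\dot{\hat b}+\dot\eta_j|\le C\rho,\qquad|\dot s|/s\le C\rho.\tag{6}$$

### Step 3. The derivative of the quadrature error

For $l\ge3$ let $a_l=s^lg^{(l)}(\hat b)$. By (4) and (6),
$$|a_l|\le C(l-2)!\,s^{l-2},\qquad|\dot a_l|\le C\rho\,(l-1)!\,s^{l-2}.$$
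Define polynomials $P_j(z)$ by
$$\exp\Big(-\sum_{l\ge3}\zeta^{l-2}a_lz^l/l!\Big)=\sum_{j\ge0}\zeta^jP_j(z).\tag{7}$$
Then $P_j$ is a combination, with nonzero numerical coefficients, of all the monomials
$$a_{l_1}\cdots a_{l_N}z^{j+2N}\quad\text{with}\quad\sum_h(l_h-2)=j.\tag{8}$$
It has the parity of $j$ and degree at most $3j$. Its coefficients are $O(s^j)$, and those of $\dot P_j$ are $O(\rho s^j)$.

*Central region.* Suppose $4s(1+|z|)^3\le1$. This includes the quadrature nodes. On the complex disc $|\zeta|\le1/(2s(1+|z|)^3)$, the left side of (7) is $O(1)$ and its dot derivative is $O(\rho)$. The disc has radius at least 2, and the value at $\zeta=1$ is $e^{-G(z)}$. Cauchy's estimate gives
$$\Big|e^{-G(z)}-\sum_{j\le2\nu}P_j(z)\Big|\le C\{s(1+|z|)^3\}^{2\nu+1}.$$
The dot derivative of the difference satisfies the same bound multiplied by $\rho$.

*Tails.* The convex function $G(z)+z^2/2$ has its minimum 0 at 0, and its second derivative is at least $e^{-1}$ on $[-1,1]$. So it is at least $|z|/6$ for $|z|\ge1$. Taylor's formula gives
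$$G(z)=\frac{s^3z^3}2\int_0^1(1-u)^2\sum_j\psi'''(\hat b+\eta_j+usz)\,du.$$
With (4) and (6), this yields $|\dot G(z)|\le C\rho(1+|z|)^4e^{s|z|}$.

These bounds justify differentiating under $\mathsf E$. They also show that, outside the central region, the Gaussian integrals of $e^{-G}$ and of the $P_j$ are $O(e^{-cs^{-1/3}})$. Those of their dot derivatives are $O(\rho e^{-cs^{-1/3}})$.

*Conclusion.* For even $j<2\nu$, the degree of $P_j$ is at most $6\nu-6<2k$. So $(\mathsf Q-\mathsf E)P_j=0$ for all $j<2\nu$. Define the polynomial
$$L(a_3,\dots,a_{2\nu+2})=(\mathsf Q-\mathsf E)P_{2\nu}.$$
For $U=\mathsf Qe^{-G}$ and $V=\mathsf Ee^{-G}$ we have shown
$$U,V=1+O(s),\quad U-V=O(s^{2\nu}),\quad\dot V=O(\rho s),\quad\dot U-\dot V=\dot L+O(\rho s^{2\nu+1}).$$
Therefore
$$\dot\epsilon_i=\frac{\dot U-\dot V}U+\frac{\dot V(V-U)}{UV}=\dot L+O(\rho s^{2\nu+1}),\qquad|\dot\epsilon_i|\le C\rho\,(mv)^{-\nu}.\tag{9}$$

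### Step 4. Curvature of the exact likelihood

Let $E_*$ denote expectation under the density proportional to $e^{-g}$. The tail bound in Step 3 gives $E_*e^{2|b-\hat b|}\le C$.

Dots on $g$ are now taken at fixed $b$. Put $t(b)=\dot\tau b-\dot\lambda$ and
$$q_b(u)=\ddot g+2u\dot g'+u^2g''=\sum_j\psi''(b+\eta_j)(u+\dot\eta_j)^2+\tau u^2+2u\,t(b)+\ddot A.$$
Differentiate $\ell_i=\log\int e^{-g}$ twice while translating the integration variable at a constant speed $u$. This gives
$$-\ddot\ell_i=E_*q_b(u)-\operatorname{Var}_*(\dot g+ug').$$
The Brascamp–Lieb inequality (1976) states that $\operatorname{Var}_*f\le E_*(f'^2/g'')$. Use it with $u=0$ for a lower bound, and take $u=-\alpha$ for an upper bound:
$$E_*\min_uq_b(u)\le-\ddot\ell_i\le E_*q_b(-\alpha).$$

Let $|\xi|^2=\sum_j\xi_j^2$ and $\mu(b)=\min_j\psi''(b+\eta_j)$. Since $\sum_j(u+\dot\eta_j)^2=|\xi|^2+m(u+\alpha)^2$, completing the square gives
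$$q_b(u)\ge\mu(b)|\xi|^2-\frac{t(b)^2}{m\mu(b)}-2|\alpha\,t(b)|+\ddot A.$$
By (4), every $\psi''(b+\eta_j)$ lies between $cve^{-|b-\hat b|}$ and $Cve^{|b-\hat b|}$. Hence
$$E_*\mu\ge cv,\qquad E_*|t|\le C\chi\log m,\qquad E_*\frac{t^2}{m\mu}\le C\chi^2m^{-3/4}\log^2m.$$
Also $\ddot A\asymp\chi^2$, because the Hessian of $A$ is positive definite and $(\lambda,\tau)$ lies in a fixed compact set. Consequently
$$c(v|\xi|^2+\chi^2)-C\alpha^2\log^2m\le-\ddot\ell_i\le C(v|\xi|^2+\chi^2+\alpha^2\log^2m).$$

Define the random Euclidean norm
$$\|\dot\theta\|_*^2=\sum_i(v_i|\xi_i|^2+\chi_i^2).$$
By (D), $\sum_i\alpha_i^2\le Bm^{-3/4}\|\dot\theta\|_*^2$. Summing over clusters gives
$$c\|\dot\theta\|_*^2\le-\ddot\ell\le C\|\dot\theta\|_*^2\qquad\text{everywhere on }\Theta.\tag{10}$$

### Step 5. Proof of (a)

By (9) and the Cauchy–Schwarz inequality,
$$|\dot\epsilon|\le Cm^{-\nu}\sum_iv_i^{-\nu}\Big(\frac{|\xi_i|}{\sqrt m}+\frac{\chi_i+|\alpha_i|}{mv_i^2}\Big)\le Cm^{-\nu-1/2}\Big(\sum_iv_i^{-2\nu-4}\Big)^{1/2}\|\dot\theta\|_*.$$
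By (5), this is $O_p(\Delta)\|\dot\theta\|_*$, uniformly in the parameter and the direction. Without covariates $x_{ij}$ we have $\xi_i=0$, and the bound gains a factor $m^{-1/2}$.

By (10), Theorem 4 applies with $|\cdot|_J^2=c\|\cdot\|_*^2$, and this norm is equivalent to $|\cdot|_{\hat J}$. This proves (a).

### Step 6. The leading term does not vanish

For (b), take $m$ even, $x_{ij}=(-1)^j$ and $w_i=1$. Put
$$\Psi_l(b,\beta)=\tfrac12\{\psi^{(l)}(b+\beta)+\psi^{(l)}(b-\beta)\},$$
$$F=\Psi_2^{-\nu}L\Big(\frac{\Psi_3}{\Psi_2},\dots,\frac{\Psi_{2\nu+2}}{\Psi_2}\Big),\qquad D=\partial_\beta F-\frac{\partial_\beta\Psi_1}{\Psi_2}\,\partial_bF.$$
Thus $D$ is the derivative of $F$ along the level curves of $\Psi_1$. We show that $D\not\equiv0$.

Let $f(u)$ be the value of $L$ at $a_l=(\psi^{(l)}/\psi'')(\operatorname{logit}u)$. It is a polynomial in $u$. Replacing $u$ by $1-u$ multiplies $a_l$ by $(-1)^l$, so (8) gives $f(u)=f(1-u)$. Here $a_3=1-2u$, and $a_4=-1/2$ at $u=1/2$.

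*First, $f\not\equiv0$.* For $k=1$ we have $L=a_4/8-5a_3^2/24$, so $f(1/2)=-1/16$.

Let $k\ge2$, so that $2k-4\nu\ge0$. A monomial (8) with $j=2\nu$ contributes to $L$ only if $N\ge k-\nu$. It then has at least $2N-2\nu\ge2k-4\nu$ factors $a_3$. Equality holds only for $a_3^{2k-4\nu}a_4^{3\nu-k}z^{2k}$. This term has a nonzero coefficient in $L$, since $(\mathsf Q-\mathsf E)z^{2k}\ne0$. So $f$ vanishes at $1/2$ to order exactly $2k-4\nu$.

*Now suppose $D\equiv0$.* Then $F$ is constant on each curve $\Psi_1=u$, which is a smooth graph over $\beta\in\mathbb R$. Fix $0<u<1/2$. At $\beta=0$,
$$F=\{u(1-u)\}^{-\nu}f(u).$$
As $\beta\to\infty$ along the curve, $b-\beta\to-\infty$ and $\psi'(b+\beta)\to2u$. So
$$F\to\{u(1-2u)\}^{-\nu}f(2u).$$
Thus $f(u)/(1-u)^\nu$ is unchanged when $u$ is halved. By continuity at 0, $f(u)=f(0)(1-u)^\nu$. Symmetry gives $f(0)=f(1)=0$, so $f\equiv0$. This is a contradiction.

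### Step 7. Proof of (b)

Choose $(b_0,\beta_0)$ with $D(b_0,\beta_0)\ne0$. By (4), $|D(b,\beta_0)|\le Ce^{\nu|b|}$. So for a sufficiently large fixed $\tau_0$ and $b_i\sim N(b_0,1/\tau_0)$,
$$D_0:=ED(b_i,\beta_0)\ne0.$$
Take $\theta_0=(\beta_0,\tau_0b_0,\tau_0)$. Let $\Theta$ be a small fixed box centred at $\theta_0$, and enlarge $B$ if necessary. Put $\Theta'=\{\theta\in\Theta:|\beta-\beta_0|\le m^{-1/8}\}$.

In this design,
$$\Psi_1(\hat b,\beta)=\bar y+\frac{\lambda-\tau\hat b}m,\qquad\partial_\beta\hat b=-\frac{\partial_\beta\Psi_1}{\Psi_2+\tau/m},\qquad a_l=\frac{m\Psi_l}{(m\Psi_2+\tau)^{l/2}}.$$
Given $b_i$, we have $\bar y_i\to\Psi_1(b_i,\beta_0)$ in probability. Hence $\hat b\to b_i$ uniformly on $\Theta'$. By (8) and (9),
$$X_i:=1_{\mathcal A_i}\sup_{\Theta'}|m^\nu\partial_\beta\epsilon_i-D(b_i,\beta_0)|\to0$$
in probability. The $X_i$ are identically distributed, and (9) gives $X_i\le Ce^{\nu|b_i|}$. So $EX_i\to0$. The law of large numbers for $D(b_i,\beta_0)$ now gives
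$$\sup_{\Theta'}\Big|\frac{m^\nu}n\partial_\beta\epsilon-D_0\Big|\to0.\tag{11}$$

The exact score at $\theta_0$ is a conditional expectation of the complete-data score. Its $\beta$-component is therefore $O_p(\sqrt{nm})$, and its other components are $O_p(\sqrt n)$. Also
$$\|\dot\theta\|_*^2\ge nm^{3/4}\dot\beta^2+n(\dot\gamma^2+\dot\tau^2).$$
By (10), $c\|\hat\theta-\theta_0\|_*^2\le\nabla\ell(\theta_0)^T(\hat\theta-\theta_0)$. Hence $\|\hat\theta-\theta_0\|_*=O_p(m^{1/8})$, and so $\hat\beta-\beta_0=O_p(m^{-1/4})$.

The following statements hold with probability tending to one.

If $\tilde\theta\notin\Theta'$, then $|\tilde\beta-\hat\beta|\ge m^{-1/8}/2$. So $\|\tilde\theta-\hat\theta\|_*\ge n^{1/2}m^{1/4}/2\ge\Delta$.

If $\tilde\theta\in\Theta'$, then both maximizers are stationary in $\beta$. By (11) and (10),
$$cnm^{-\nu}\le|\partial_\beta\epsilon(\tilde\theta)|=|\partial_\beta\ell(\tilde\theta)-\partial_\beta\ell(\hat\theta)|\le C\sqrt{nm}\,\|\tilde\theta-\hat\theta\|_*.$$

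In both cases $|\tilde\theta-\hat\theta|_{\hat J}\ge c\Delta$. ∎

## 7. Scope

The results compare naive inference with exact inference. They do not assert that exact inference has its classical normal or chi-squared calibration in high dimension.

The lower bounds in Theorem 1 concern validity uniformly over priors or penalties. A particular prior may tolerate a larger error. The equivalence in Theorem 2 involves no priors or penalties.

Wald or score tests that use the Hessian of $\tilde\ell$ still need a condition on that Hessian.

## References

- Bakry, D. and Ledoux, M. (1996). Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. *Invent. Math.* 123.
- Bianconcini, S. (2014). Asymptotic properties of adaptive maximum likelihood estimators in latent variable models. *Bernoulli* 20.
- Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22.
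- Douc, R., Moulines, É. and Rydén, T. (2004). Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime. *Ann. Statist.* 32.
- Gopi, S., Lee, Y. T. and Liu, D. (2022). Private convex optimization via exponential mechanism. arXiv:2203.00263.
- Griebel, M., Heiss, F., Oettershagen, J. and Weiser, C. (2019). Maximum approximated likelihood estimation. arXiv:1908.04110.
- Huch, E. and Keane, M. (2026). Amortized inference for correlated discrete choice models via equivariant neural networks. arXiv:2603.24705.
- Huggins, J. H., Campbell, T., Kasprzak, M. and Broderick, T. (2018). Practical bounds on the error of Bayesian posterior approximations. arXiv:1809.09505.
- Jin, S. and Andersson, B. (2020). A note on the accuracy of adaptive Gauss–Hermite quadrature. *Biometrika* 107.
- John, F. and Nirenberg, L. (1961). On functions of bounded mean oscillation. *Comm. Pure Appl. Math.* 14.
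- Kannan, R., Lovász, L. and Simonovits, M. (1995). Isoperimetric problems for convex bodies and a localization lemma. *Discrete Comput. Geom.* 13.
- Lovász, L. and Simonovits, M. (1993). Random walks in a convex body and an improved volume algorithm. *Random Structures Algorithms* 4.
- Nazarov, F., Sodin, M. and Volberg, A. (2002). The geometric Kannan–Lovász–Simonovits lemma, dimension-free estimates for the distribution of the values of polynomials, and the distribution of the zeros of random analytic functions. *Algebra i Analiz* 14.
- Ogden, H. (2017). On asymptotic validity of naive inference with an approximate likelihood. *Biometrika* 104. arXiv:1601.07911.
- Ogden, H. (2021). On the error in Laplace approximations of high-dimensional integrals. *Stat* 10. Section number as in arXiv:1808.06341.
- Sprungk, B. (2020). On the local Lipschitz stability of Bayesian inverse problems. *Inverse Problems* 36.
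- Stringer, A. and Bilodeau, B. (2022). Fitting generalized linear mixed models using adaptive quadrature. arXiv:2202.07864. Later version, with Y. Tang: Asymptotics of numerical integration for two-level mixed models.
- Vonesh, E. F. (1996). A note on the use of Laplace's approximation for nonlinear mixed-effects models. *Biometrika* 83.
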